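\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mh}{\mathbb}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}

\begin{document}

\title[Bernstein blocks and graded Hecke algebras]{Bernstein blocks and graded Hecke
algebras\\ via the open Bruhat cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

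\begin{abstract}
Solleveld proved that the finite length representations in any Bernstein block of a
reductive $p$-adic group are described by a family of twisted graded Hecke algebras.
We give a short proof of that theorem, in which no endomorphism algebra is computed.

The graded Hecke algebra acts on a real-analytic family of induced representations, and
this gives a pair of adjoint functors. One vector, supported on the open Bruhat cell,
shows that the unit of the adjunction is injective on induced modules. A count of
dimensions then shows that the functors are equivalences. Compatibility with parabolic
induction, Jacquet restriction and temperedness follows directly from the construction.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field, let $P = MU$
be a parabolic subgroup and let $(\sigma,E)$ be an irreducible unitary supercuspidal
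representation of $M$. These data determine a Bernstein block $\Rep (G)^{\mf s}$.
According to the main theorem of \cite{Sol}, its objects of finite length can always be
regarded as modules over twisted graded Hecke algebras. Our aim is to give a short proof
of this.

There are two established routes from a block to a Hecke algebra. One goes through types.
Recent preprints of Nie \cite{Nie1,Nie2} construct a type for every block and identify
its Hecke algebra with a twisted affine Hecke algebra. That covers representations of
infinite length as well, but it rests on a construction of all supercuspidal
representations by compact induction. We will not use it.

The other route starts from Bernstein's progenerator $\Pi_B = I_P^G (E \otimes B)$, where
$B$ is the ring of regular functions on the torus $X_\nr (M)$ of unramified characters.
Heiermann \cite{Hei1} computed the endomorphism algebra of such a progenerator for
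classical groups, and Solleveld \cite{Sol} treated the general case. The proof in
\cite{Sol} has the following stages.
\begin{itemize}
\item Clifford theory describes $\End_M (E \otimes B)$.
\item Over the quotient field of $B$, one finds a basis of $\End_G (\Pi_B)$ and works out
its multiplication rules.
\item The algebra is localized analytically and cut down by a full idempotent.
\item The resulting corner is presented with generators of affine Hecke type. That they
span depends on Heiermann's theorem that their specializations at every point are
linearly independent.
\item This presentation is compared with a localized graded Hecke algebra.
\end{itemize}
The argument below needs none of these five stages.\\

\textbf{Main results.}\\
Let $\mc O$ be the orbit of $\sigma$ under $X_\nr (M)$, and let $X_\nr^+ (M)$ be the group
of positive unramified characters. Fix a unitary $u \in X_\nr (M)$ and put
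$\tau = \sigma \otimes u$. The stabilizer $W_\tau$ of $\tau$ in $N_G (M)/M$, the zeros and
poles of Harish-Chandra's $\mu$-functions, and a 2-cocycle $\natural$ of $W_\tau$ define a
twisted graded Hecke algebra $\mh H_\tau$, see Section \ref{sec:action}. The remaining
notations are explained in Sections \ref{sec:not} and \ref{sec:affine}. The next result is
\cite[Theorem B]{Sol}.

\begin{thmintro}\label{thm:A}
\textup{(see Theorem \ref{thm:equiv}, Proposition \ref{prop:levi} and Corollary
\ref{cor:affine})}
\enuma{
\item The following categories are equivalent:
\begin{enumerate}[\textup{(}i\textup{)}]
\item the category $\mc C_\tau$ of finite length $G$-representations whose irreducible
subquotients have cuspidal supports represented in $\tau \otimes X_\nr^+ (M)$;
\item finite dimensional right $\End_G (\Pi_B)$-modules whose $B$-weights lie in
$W(M,\sigma,X_\nr (M)) \, u X_\nr^+ (M)$;
\item finite dimensional right $\mh H_\tau$-modules with real weights.
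\end{enumerate}
\item Under these equivalences, parabolic induction and Jacquet restriction correspond to
induction and restriction of modules.
\item Suppose that a 2-cocycle $\tilde \natural$ of $R_{\mc O}$, inflated to $W_{\mc O}$, is
cohomologous to $\natural$ on $W_\tau$ for every unitary $\tau \in \mc O$. Then the
equivalences combine to an equivalence between the finite dimensional right modules of
$\End_G (\Pi_B)$ and those of the twisted affine Hecke algebra
$\mc H \rtimes \C [R_{\mc O},\tilde \natural]$. Both are equivalent to the finite length
representations in $\Rep (G)^{\mf s}$.
}
\end{thmintro}

The proof uses the representation $\Pi = I_P^G (\tau \otimes \mc A)$, where $\mc A$ is the
ring of real-analytic functions on $X_\nr^+ (M)$. It has three steps.
\begin{enumerate}[1.]
\item Normalized intertwining operators make $\mh H_\tau$ act on $\Pi$. The only pole to be
cancelled is one in rank one.
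\item There is an $f \in \Pi$ such that, among the standard basis elements $N_w$ of
$\mh H_\tau$, exactly one satisfies $(N_w f)(1) \neq 0$, and that value vanishes nowhere on
$X_\nr^+ (M)$. It comes from a function supported on the open Bruhat cell.
\item The $N_w$ multiply like group elements, so this one vector detects all of them. Hence
the unit of the adjunction between $- \otimes_{\mh H_\tau} \Pi$ and $\Hom_G (\Pi,-)$ is
injective on induced modules. It is bijective there by the geometric lemma, and then
everywhere by right exactness.
\end{enumerate}

Steps 2 and 3 are the contribution of this paper. Step 1 is assembled from known ideas.
The normalization of intertwining operators is standard, see \cite{Art}. The formula for
$N_{s_\alpha}$ is Lusztig's \cite{Lus}, and its use to cancel poles follows
\cite{Hei1,Sol}. The rank one lemma goes back to Harish-Chandra, compare
\cite[Lemme 1.8]{Hei1} and \cite{Hei2}, and we include a proof. Testing intertwining
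operators on functions with small support is familiar from unramified principal series
\cite{Cas,HKP}. For part (c) we need Lusztig's reduction theorems \cite{Lus} with a twist,
as in \cite{AMS}, and we give a version of his argument.

Two further results of \cite{Sol}, Theorems C and A there, come out with little extra work.

\begin{thmintro}\label{thm:B}
\textup{(see Propositions \ref{prop:temp} and \ref{prop:rational})}
\enuma{
\item The equivalences in Theorem \ref{thm:A}.a preserve temperedness. When the relevant
root system has full rank, they match essentially square-integrable representations with
essentially discrete series modules.
\item Over the quotient field $K(B)$ of $B$, the algebra $\End_G (\Pi_B)$ becomes a crossed
product of $K(B)$ with a twisted group algebra of $W(M,\sigma,X_\nr (M))$.
}
\end{thmintro}

We do not revisit the classification of irreducible representations that \cite{Sol} deduces
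from these statements, nor the smaller progenerator of \cite[\S 10]{Sol}. No result proven
in \cite{Sol} is used.\\

\textbf{Structure of the paper.}\\
Section \ref{sec:not} lists the notations and the classical results on which we rely.
Step 1 occupies Section \ref{sec:int} and the start of Section \ref{sec:action}, and step 2
is Lemma \ref{lem:vector}. In Section \ref{sec:equiv} we carry out step 3 and prove parts
(a) and (b) of Theorem \ref{thm:A}. Part (c) is shown in Section \ref{sec:affine}, and
Theorem \ref{thm:B} in Section \ref{sec:further}.

\section{Notations and quoted results}
\label{sec:not}

Representations are smooth and complex. Weights are generalized eigenvalues.\\

\noindent
$A_M$: the maximal split central torus of $M$\\
$M^1$: the common kernel of the unramified characters of $M$\\
$\mf a = M/M^1 \otimes \R$, with dual space $\mf a^* = \Hom (M/M^1,\R)$\\
$S$: the algebra of complex polynomial functions on $\mf a^*$\\
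$\Sigma$: the set of reduced roots of $A_M$ in $G$, placed in $\mf a^*$ by
$\alpha \mapsto \log |\alpha|$\\
$M_\alpha$: the Levi subgroup generated by $M$ and the root subgroups for $\pm \alpha$\\
$\mc P (M)$: the parabolic subgroups with Levi factor $M$, which correspond to the chambers
of $\Sigma$ in $\mf a$\\
$U_Q, \overline Q, \Sigma (Q)$: the unipotent radical, the opposite and the positive roots
of $Q \in \mc P (M)$\\
$I_Q^G, r_Q^G$: normalized parabolic induction and Jacquet restriction\\
$K$: a special maximal compact subgroup in good position with respect to $M$; unipotent
groups get the Haar measure in which their intersection with $K$ has volume 1\\
$W(G,M) = N_G (M)/M$, which acts faithfully on $\mf a$; each $w$ has a fixed representative
$\tilde w \in K$, with $\tilde 1 = 1$\\

\noindent
$W_{\mc O}$: the stabilizer of $\mc O$ in $W(G,M)$\\
$W(M,\sigma,X_\nr (M))$: the group of all maps $\chi \mapsto w(\chi) \eta$ on $X_\nr (M)$,
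where $w \in W_{\mc O}$, $\eta \in X_\nr (M)$ and $w \sigma \cong \sigma \otimes \eta$\\
$M_\sigma$: the common kernel of the $\chi \in X_\nr (M)$ with
$\sigma \otimes \chi \cong \sigma$\\
$h_\alpha$: the generator of $(M_\sigma \cap M_\alpha^1)/M^1 \cong \Z$ on which $\alpha$ is
positive, also regarded as a linear function on $\mf a^*$\\
$b_m \in B$: the function $\chi \mapsto \chi (m)$, for $m \in M$\\
$E_B = E \otimes B$, where $m$ acts as $\sigma (m) \otimes b_m$; and $\Pi_B = I_P^G (E_B)$\\
$\tau_\lambda = \tau \otimes e^\lambda$ for $\lambda \in \mf a^*$\\

The sign of $h_\alpha$ is that of the 2023 appendix to \cite{Sol}. A comparison of central
characters gives
\begin{equation}\label{eq:conj}
w \tau_\lambda \cong \tau_\mu \quad \Longleftrightarrow \quad
w \in W_\tau \text{ and } w \lambda = \mu .
\end{equation}
We use the following results about $p$-adic groups.\\

\textbf{(R1) Bernstein's theorems} \cite{BeRu}, \cite[Chapitre VI]{Ren}.
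For any parabolic subgroup $Q$, the functor $I_Q^G$ is left adjoint to $r_{\overline Q}^G$.
The $M$-representation $E_B \cong \mathrm{ind}_{M^1}^M (E)$ is finitely generated and
projective, and $\Pi_B$ is a progenerator of $\Rep (G)^{\mf s}$. Thus
$\mc E = \Hom_G (\Pi_B,-)$ is an equivalence from $\Rep (G)^{\mf s}$ to the right
$\End_G (\Pi_B)$-modules, with inverse $- \otimes_{\End_G (\Pi_B)} \Pi_B$.\\

\textbf{(R2) Cuspidal support and the geometric lemma} \cite[\S 2]{BeZe}.
Induction and Jacquet restriction are exact and preserve finite length. An irreducible
representation with cuspidal support $(M,\pi)$ is a quotient of $I_Q^G (\pi)$ for some
$Q \in \mc P (M)$. Let $Q,Q' \in \mc P (M)$ and let $\pi$ be an $M$-representation whose
proper Jacquet modules vanish. Then the filtration of $r_{Q'}^G I_Q^G (\pi)$ by supports has
one subquotient $w \pi$ for each cell $Q \tilde w^{-1} Q'$ with $w \in W(G,M)$. The other
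cells contribute zero.\\

\textbf{(R3) Harish-Chandra's operators} \cite[\S IV.1, IV.3, V.2]{Wal}.
For $Q,Q' \in \mc P (M)$, the integral
\[
(J_{Q'|Q} f)(g) = \int_{(U_Q \cap U_{Q'}) \backslash U_{Q'}} f(ng) \, dn
\]
defines a $G$-map $I_Q^G (\sigma \otimes \chi) \to I_{Q'}^G (\sigma \otimes \chi)$ when
$\log |\chi|$ lies in a translate of an open cone. After restriction of functions to $K$ it
is rational in $\chi$, with a denominator independent of $f$. If $Q$ and $Q'$ lie in one
parabolic subgroup with Levi factor $L \supset M$, it is induced from
$J_{Q' \cap L | Q \cap L}$. Moreover $J_{Q|Q} = 1$ and
\begin{equation}\label{eq:product}
J_{Q''|Q'} J_{Q'|Q} = \Big( \prod\nolimits_{\alpha \in \Sigma (Q) \cap \Sigma (\overline{Q'})
\cap \Sigma (Q'')} j_\alpha \Big) J_{Q''|Q} .
\end{equation}
Here $j_\alpha = j_{-\alpha}$ is a rational function on $\mc O$, a positive multiple of
$1/\mu^{M_\alpha}$, and $w (j_\alpha) = j_{w \alpha}$ for $w \in W_{\mc O}$.\\

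\textbf{(R4) Silberger's formula} \cite[Theorem 1.6]{Sil}, see also \cite[\S 1]{Hei1}.
For each pair $\pm \alpha$ there are a unitary $\sigma_\alpha \in \mc O$ and real numbers
$q_\alpha, q_{\alpha *} \geq 1$ and $\kappa_\alpha > 0$ such that
\[
j_\alpha = \kappa_\alpha^2 \, C_\alpha C_{-\alpha}, \qquad
C_\alpha = \frac{q_\alpha X_\alpha - 1}{X_\alpha - 1} \cdot
\frac{q_{\alpha *} X_\alpha + 1}{X_\alpha + 1}, \qquad
X_\alpha (\sigma_\alpha \otimes \chi) = \chi (h_\alpha) .
\]
The case $q_\alpha = q_{\alpha *} = 1$, where $j_\alpha$ is constant, is included. This
formula is also what defines the parameters of the Hecke algebras in Theorem \ref{thm:A}.

\section{Intertwining operators}
\label{sec:int}

The function $C_\alpha$ is determined by $j_\alpha$. Indeed, its zeros are those of
$j_\alpha$ in the region $|X_\alpha| < 1$, its polar divisor is half that of $j_\alpha$,
and it tends to 1 as $X_\alpha \to 0$. Hence $c_\alpha := \kappa_\alpha C_\alpha$ satisfies
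\begin{equation}\label{eq:c}
c_\alpha c_{-\alpha} = j_\alpha \qquad \text{and} \qquad
w (c_\alpha) = c_{w \alpha} \quad (w \in W_{\mc O}) .
\end{equation}
We define normalized operators
\[
\mc J_{Q'|Q} = \Big( \prod\nolimits_{\alpha \in \Sigma (Q) \cap \Sigma (\overline{Q'})}
c_\alpha^{-1} \Big) J_{Q'|Q} .
\]
By \eqref{eq:product} and \eqref{eq:c} they are transitive, and in particular invertible:
\begin{equation}\label{eq:trans}
\mc J_{Q''|Q'} \mc J_{Q'|Q} = \mc J_{Q''|Q} .
\end{equation}

\subsection{A real-analytic family of representations} \

Let $\mc A$ be the ring of complex-valued real-analytic functions on $\mf a^*$. It is a
domain, with quotient field $\mc K$, and its units are the functions without zeros. By the
integral form of Taylor's formula, a function in $\mc A$ that vanishes on an affine subspace
lies in the ideal generated by the equations of that subspace. The ring $\mc A$ contains
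$S$, and we embed $B$ in it by pullback along $\lambda \mapsto u e^\lambda$. Then
$X_\alpha = X_\alpha (\tau) e^{h_\alpha}$, with $|X_\alpha (\tau)| = 1$. Put
\[
\Sigma_\tau = \{ \alpha \in \Sigma : \mu^{M_\alpha} (\tau) = 0 \} =
\{ \alpha \in \Sigma : C_\alpha \text{ has a pole at } \tau \} .
\]
For $\alpha \in \Sigma_\tau$ we have $X_\alpha (\tau) = 1$ or $X_\alpha (\tau) = -1$, and we
set $k_\alpha = \log q_\alpha$ or $k_\alpha = \log q_{\alpha *}$ accordingly. In both cases
$k_\alpha > 0$. From (R4) one reads off that
\begin{equation}\label{eq:local}
c_\alpha \in \mc A^\times \quad (\alpha \notin \Sigma_\tau), \qquad \qquad
c_\alpha = e_\alpha \, \frac{h_\alpha + k_\alpha}{h_\alpha} \quad (\alpha \in \Sigma_\tau),
\end{equation}
where $e_\alpha \in \mc A^\times$ is a function of $h_\alpha$ alone. By \eqref{eq:c}, the
set $\Sigma_\tau$ and the function $k$ are $W_\tau$-invariant.

For $Q \in \mc P (M)$ we define
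\[
\Pi_Q = I_Q^G (\mc A \otimes_B E_B) \qquad \text{and} \qquad \Pi = \Pi_P .
\]
Restriction to $K$ identifies $\Pi_Q$ with the free $\mc A$-module
$I_{Q \cap K}^K (E) \otimes \mc A$. Its fibre at $\lambda$ is $I_Q^G (\tau_\lambda)$. The
operators $J_{Q'|Q}$ and $\mc J_{Q'|Q}$ give $\mc K$-linear $G$-maps
$\mc K \otimes_{\mc A} \Pi_Q \to \mc K \otimes_{\mc A} \Pi_{Q'}$.

For $w \in W_\tau$ choose $\phi_w \in GL(E)$ with
$\phi_w \tau (m) \phi_w^{-1} = \tau (\tilde w m \tilde w^{-1})$, taking $\phi_1 = 1$. Left
translation gives $G$-isomorphisms
\begin{equation}\label{eq:ell}
\ell_w : \Pi_Q \to \Pi_{wQ}, \qquad (\ell_w f)(g) = (\phi_w \otimes w) f(\tilde w^{-1} g) .
\end{equation}
If $w$ comes from a Levi subgroup $L \supset M$ and $QL$ is parabolic, $\ell_w$ is induced
from the corresponding map for $L$. Write $\tilde v \tilde w = \widetilde{vw}\, m$ with
$m \in M \cap K$. By Schur's lemma $\phi_v \phi_w = \natural (v,w) \phi_{vw} \tau (m)$ for a
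scalar $\natural (v,w)$. Therefore, for $a \in \mc A$:
\begin{equation}\label{eq:rules}
\ell_w a = w(a) \ell_w, \qquad \ell_v \ell_w = \natural (v,w) \ell_{vw}, \qquad
\ell_w J_{Q'|Q} = J_{wQ'|wQ} \ell_w .
\end{equation}
The last rule is a change of variables in the integral. By \eqref{eq:c} it also holds for
$\mc J$. The second rule shows that $\natural$ is a 2-cocycle.

\begin{lem}\label{lem:rankone}
Let $Q,Q' \in \mc P (M)$ be adjacent, with
$\Sigma (Q) \cap \Sigma (\overline{Q'}) = \{\alpha\}$.
\enuma{
\item If $\alpha \notin \Sigma_\tau$, then $J_{Q'|Q} \Pi_Q \subset \Pi_{Q'}$.
\item If $\alpha \in \Sigma_\tau$, then $W(M_\alpha,M)$ contains a reflection $s_\alpha$,
which lies in $W_\tau$ and sends $Q$ to $Q'$. For some $z \in \C^\times$:
\[
(h_\alpha J_{Q'|Q} - z \ell_{s_\alpha}) \Pi_Q \subset h_\alpha \Pi_{Q'} .
\]
}
\end{lem}
\begin{proof}
All the operators are induced from $M_\alpha$, so we may assume that $G = M_\alpha$ and
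$Q' = \overline Q$. Twisting by a character of $G$ does not change $J_{Q'|Q}$ on functions
on $K$. Hence this operator depends only on $h_\alpha (\lambda)$.

Suppose that it has a pole of order $n \geq 1$ at some $\lambda \in \mf a^*$. The leading
Laurent coefficient is a nonzero $G$-map
$A : I_Q^G (\tau_\lambda) \to I_{Q'}^G (\tau_\lambda)$. So $f \mapsto (Af)(1)$ is a nonzero
$M$-map $r_{Q'}^G I_Q^G (\tau_\lambda) \to \tau_\lambda$. It kills the functions supported
in the open cell $Q Q'$, because for those $(J_{Q'|Q} f)(1)$ is an integral over a compact
set and has no poles. By (R2), $W(G,M)$ has a nontrivial element $s$, necessarily a
reflection, and our map factors through the subquotient $s \tau_\lambda$ of the closed cell
$Q \tilde s^{-1}$. This means that
\[
(Af)(g) = \phi f(\tilde s^{-1} g) \qquad \text{for an isomorphism }
\phi : s \tau_\lambda \to \tau_\lambda .
\]
By \eqref{eq:conj}, $s \in W_\tau$ and $h_\alpha (\lambda) = 0$. By Schur's lemma
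$\phi = z \phi_s$ with $z \in \C^\times$. In particular $A$ is bijective. Conjugating by
$\ell_s$, we see that $J_{Q|Q'}$ also has a pole of order $n$ along $h_\alpha = 0$. Thus
$j_\alpha = J_{Q|Q'} J_{Q'|Q}$ has a pole of order $2n$ there. Now \eqref{eq:c} and
\eqref{eq:local} force $\alpha \in \Sigma_\tau$ and $n = 1$. This proves (a).

If $\alpha \in \Sigma_\tau$, then $j_\alpha$ has a pole, so $J_{Q'|Q}$ or $J_{Q|Q'}$ has
one. By the above both do, the only pole is a simple one along $h_\alpha = 0$, and
$h_\alpha J_{Q'|Q}$ equals $z \ell_s$ on that hyperplane. That is (b).
\end{proof}

The reflections $s_\alpha$ with $\alpha \in \Sigma_\tau$ preserve $\Sigma_\tau$ and the
lattice $M_\sigma / M^1$, in which the $h_\alpha$ are primitive. So
$\{ h_\alpha : \alpha \in \Sigma_\tau \}$ is a reduced root system. Let
$\Sigma_\tau^+ = \Sigma_\tau \cap \Sigma (P)$, let $\Delta_\tau$ be its set of simple roots
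and let $R_\tau$ be its stabilizer in $W_\tau$. Then
\[
W_\tau = W(\Sigma_\tau) \rtimes R_\tau .
\]

\subsection{The operators $\mc T_w$} \

Using \eqref{eq:trans}, we identify all the spaces $\mc K \otimes_{\mc A} \Pi_Q$ with one
$G$-representation $\Pi_{\mc K}$, by means of the $\mc J_{Q'|Q}$. Each $\Pi_Q$ is then an
$\mc A$-submodule of $\Pi_{\mc K}$. By \eqref{eq:rules}, the maps $\ell_w$ for the various
$Q$ define a single $G$-automorphism $\mc T_w$ of $\Pi_{\mc K}$, and
\[
\mc T_w \Pi_Q = \Pi_{wQ}, \qquad \mc T_w a = w(a) \mc T_w, \qquad
\mc T_v \mc T_w = \natural (v,w) \mc T_{vw} .
\]
Thus $\mc K \rtimes \C [W_\tau,\natural]$ acts on $\Pi_{\mc K}$. In the model
$\mc K \otimes_{\mc A} \Pi_Q$ we have $\mc T_w = \mc J_{Q|wQ} \ell_w$.

\begin{prop}\label{prop:T}
\enuma{
\item The submodule $\Pi_Q$ depends only on $\Sigma (Q) \cap \Sigma_\tau$. As
$G$-representations, all the $\Pi_Q$ are isomorphic to $\Pi$.
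\item The $\phi_w$ can be rescaled so that $\natural$ is inflated from $R_\tau$ and
\[
\big( (h_\alpha - k_\alpha) \mc T_{s_\alpha} + k_\alpha \big) \Pi \subset h_\alpha \Pi
\qquad \text{for all } \alpha \in \Delta_\tau .
\]
}
\end{prop}
\begin{proof}
(a) If $\Sigma (Q) \cap \Sigma_\tau = \Sigma (Q') \cap \Sigma_\tau$, a minimal gallery from
$Q$ to $Q'$ crosses only walls of roots outside $\Sigma_\tau$. At each such wall the two
submodules contain each other, by Lemma \ref{lem:rankone}.a and \eqref{eq:local}. For
arbitrary $Q$, take $w \in W(\Sigma_\tau)$ with
$w \Sigma_\tau^+ = \Sigma (Q) \cap \Sigma_\tau$. Then $\Pi_Q = \Pi_{wP} = \mc T_w \Pi$.\\
(b) Let $\alpha \in \Delta_\tau$ and $s = s_\alpha$. Since $\ker \alpha$ is a wall of the
dominant chamber of $\Sigma_\tau$, some chamber of $\Sigma$ inside it has that wall too.
Let $Q$ be the corresponding parabolic subgroup. Then $\Pi_Q = \Pi$ by (a), and $sQ$ is
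adjacent to $Q$. In the model for $Q$, \eqref{eq:local} gives
\[
(k_\alpha - h_\alpha) \mc T_s = e_{-\alpha}^{-1} \, h_{-\alpha} J_{Q|sQ} \, \ell_s .
\]
Now $\ell_s^2$ is a scalar and $e_{-\alpha}$ is constant on $h_\alpha = 0$. So Lemma
\ref{lem:rankone}.b provides $z_\alpha \in \C^\times$ with
\begin{equation}\label{eq:z}
\big( (k_\alpha - h_\alpha) \mc T_s - z_\alpha \big) \Pi \subset h_\alpha \Pi .
\end{equation}

By Lemma \ref{lem:rankone} and \eqref{eq:local}, $\mc J_{Q'|Q}$ is regular at $\lambda = 0$
for adjacent $Q,Q'$, and hence for all $Q,Q'$. So every $\mc T_w$ specializes to an
automorphism $\mc T_w (0)$ of $I_P^G (\tau)$, and these multiply with the cocycle
$\natural$. By \eqref{eq:z}, $\mc T_s (0)$ is the scalar $z_\alpha / k_\alpha$. Therefore
$\mc T_w (0)$ is a scalar for every $w \in W(\Sigma_\tau)$, and we scale $\phi_w$ so that it
is 1. This makes $z_\alpha = k_\alpha$, so \eqref{eq:z} becomes the required inclusion.

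Finally we scale $\phi_{wr}$ so that $\mc T_{wr} = \mc T_w \mc T_r$, for
$w \in W(\Sigma_\tau)$ and $r \in R_\tau$. Then $\mc T_{wr} (0) = \mc T_r (0)$, which
implies $\natural (wr,w'r') = \natural (r,r')$.
\end{proof}

From now on the $\phi_w$ are normalized as in this proof.

\begin{rem}
The $\mc T_r (0)$ with $r \in R_\tau$ are nonzero multiples of the standard
self-intertwining operators $J_{P|rP} \ell_r$ of $I_P^G (\tau)$. The cocycle $\natural_u$ of
\cite[\S 6.1]{Sol} is also the one with which these operators multiply, so it is
cohomologous to $\natural$.
\end{rem}

\section{The action of the graded Hecke algebra}
\label{sec:action}

The twisted graded Hecke algebra $\mh H_\tau$ is the vector space
$S \otimes \C [W_\tau,\natural]$, with both factors as subalgebras. The second factor has a
basis $\{ N_w \}$ with $N_v N_w = \natural (v,w) N_{vw}$, and the cross relations are
\[
a N_{s_\alpha} - N_{s_\alpha} s_\alpha (a) = k_\alpha \frac{a - s_\alpha (a)}{h_\alpha},
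\qquad N_r a = r(a) N_r \qquad (a \in S,\ \alpha \in \Delta_\tau,\ r \in R_\tau) .
\]
The weights of a module are taken with respect to $S$. They are called real if they lie in
$\mf a^*$.

By \cite[Proposition 5.2]{Lus}, the subalgebra $S \otimes \C [W(\Sigma_\tau)]$ embeds in the
crossed product of the quotient field of $S$ with $W(\Sigma_\tau)$, by the identity on $S$
and
\begin{equation}\label{eq:N}
N_{s_\alpha} \; \mapsto \; \frac{h_\alpha - k_\alpha}{h_\alpha} \mc T_{s_\alpha} +
\frac{k_\alpha}{h_\alpha} \; = \;
(\mc T_{s_\alpha} + 1) \frac{h_\alpha + k_\alpha}{h_\alpha} - 1 .
\end{equation}
Since $\natural$ is inflated from $R_\tau$, we have
$\mc T_r \mc T_{s_\alpha} \mc T_r^{-1} = \mc T_{s_{r \alpha}}$. Hence $N_r \mapsto \mc T_r$
extends this to an embedding $\mh H_\tau \subset \mc K \rtimes \C [W_\tau,\natural]$.

\begin{cor}\label{cor:action}
The algebra $\mh H_\tau$ acts on $\Pi$ from the left, by $G$-endomorphisms.
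\end{cor}
\begin{proof}
It acts on $\Pi_{\mc K}$, and $S$ preserves $\Pi$. The $N_r$ preserve $\Pi$ by Proposition
\ref{prop:T}.a, and the $N_{s_\alpha}$ do so by Proposition \ref{prop:T}.b.
\end{proof}

Let $w_0$ be the longest element of $W(\Sigma_\tau)$. We evaluate elements of $\Pi_{\mc K}$
at $1 \in G$ in the model $\mc K \otimes_{\mc A} \Pi_P$. That is a $\mc K$-linear map to
$E \otimes \mc K$.

\begin{lem}\label{lem:vector}
There exist $f \in \Pi$, $e \in E \setminus \{0\}$ and $a \in \mc A^\times$ such that
\[
(N_{w_0} f)(1) = e \otimes a \qquad \text{and} \qquad
(N_w f)(1) = 0 \quad \text{for all } w \in W_\tau \setminus \{w_0\} .
\]
\end{lem}
\begin{proof}
Pick $e \neq 0$. The elements of $\Pi_{\overline P}$ supported in the open cell
$\overline P U$ form the space $C_c^\infty (U) \otimes E \otimes \mc A$. Choose one of them,
$f_0$, with $\int_U f_0 (n) \, dn = e \otimes 1$. For $v \in W_\tau$,
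\[
(\mc T_v f_0)(1) = (\mc J_{P | v \overline P} \, \ell_v f_0)(1) .
\]
Up to a factor in $\mc K$, this is an integral of $\ell_v f_0$ over a quotient of $U$. The
support of $\ell_v f_0$ lies in $\tilde v \overline P U$. That set meets $U$ only if
$\tilde v^{-1} \in \overline P U$, which by the Bruhat decomposition happens only for
$v = 1$. Therefore
\begin{equation}\label{eq:cell}
(\mc T_v f_0)(1) = 0 \quad (v \neq 1), \qquad \qquad
(\mc T_1 f_0)(1) = e \otimes \prod\nolimits_{\alpha \in \Sigma (P)} c_{-\alpha}^{-1} .
\end{equation}
Put $f = \mc T_{w_0}^{-1} f_0$. It lies in $\Pi_{w_0 \overline P}$, which equals $\Pi$ by
Proposition \ref{prop:T}.a. By \eqref{eq:cell}, $(\mc T_w f)(1) = 0$ unless $w = w_0$.

Write $w = w' r$ with $w' \in W(\Sigma_\tau)$ and $r \in R_\tau$, and multiply out
\eqref{eq:N} along a reduced expression for $w'$. The element $\mc T_{w_0}$ can appear in
$N_w$ only if $w = w_0$. In that case its coefficient, written on the left, is
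$\prod_{\alpha \in \Sigma_\tau^+} (h_\alpha - k_\alpha)/h_\alpha$. By \eqref{eq:local} this
coefficient differs from $\prod_{\alpha \in \Sigma (P)} c_{-\alpha}$ by a unit of $\mc A$.
Together with \eqref{eq:cell} that gives the lemma.
\end{proof}

\section{The equivalence of categories}
\label{sec:equiv}

Corollary \ref{cor:action} yields two functors between $G$-representations and right
$\mh H_\tau$-modules,
\[
\Phi (V) = \Hom_G (\Pi,V) \qquad \text{and} \qquad \Psi (D) = D \otimes_{\mh H_\tau} \Pi ,
\]
and $\Psi$ is left adjoint to $\Phi$.

We first note that $S$, $B$ and $\mc A$ agree to every finite order. Let
$\mf m \subset \mc A$ be the ideal of functions vanishing at $\lambda \in \mf a^*$, and let
$m_1, \ldots, m_d$ be a basis of $M/M^1$, viewed also as linear coordinates on $\mf a^*$.
Then $\mf m$ is generated by the functions $m_i - \lambda (m_i) \in S$. It is also generated
by the $b_{m_i} - b_{m_i} (u e^\lambda) \in B$, which differ from those by units. Taylor
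expansion therefore gives isomorphisms
\begin{equation}\label{eq:taylor}
S / (\mf m \cap S)^n \xrightarrow{\;\sim\;} \mc A / \mf m^n \xleftarrow{\;\sim\;}
B / (\mf m \cap B)^n \qquad (n \geq 1) .
\end{equation}

\begin{lem}\label{lem:Phi}
Let $V$ be a $G$-representation of finite length.
\enuma{
\item The space $\mc E (V)$ has finite dimension. The dimension of its weight space
$\mc E (V)_\chi$ is the multiplicity of $\sigma \otimes \chi$ in $r_{\overline P}^G (V)$.
\item There is a natural isomorphism
$\Phi (V) \cong \bigoplus_{\lambda \in \mf a^*} \mc E (V)_{u e^\lambda}$, and the summand
indexed by $\lambda$ has $S$-weight $\lambda$.
\item On $\mc C_\tau$ the functor $\Phi$ is exact and kills no nonzero object. Furthermore
$\dim \Phi (I_P^G (\tau_\lambda)) = |W_\tau|$ for all $\lambda \in \mf a^*$.
}
\end{lem}
\begin{proof}
(a) By (R1), $\mc E (V) = \Hom_M (E_B, r_{\overline P}^G V)$ and $\Hom_M (E_B,-)$ is exact.
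So it suffices to examine $\Hom_M (E_B,\pi)$ for irreducible $\pi$. This space has finite
dimension, as $E_B$ is finitely generated and $\pi$ is admissible. The $b_m$ with
$m \in A_M$ act on it by scalars, and $A_M M^1$ has finite index in $M$. Hence $B$ acts
semisimply. The eigenspace for $\chi$ is $\Hom_M (\sigma \otimes \chi,\pi)$, and we conclude
with Schur's lemma.\\
(b) Since $\Pi = \mc A \otimes_B \Pi_B$, we have
$\Phi (V) = \bigoplus_\chi \Hom_B (\mc A, \mc E (V)_\chi)$. If
$\chi \notin u X_\nr^+ (M)$, choose $m$ with $\chi (m) \notin u(m) \R_{>0}$. Then
$b_m - \chi (m)$ is invertible in $\mc A$ and nilpotent on $\mc E (V)_\chi$, so that summand
vanishes. If $\chi = u e^\lambda$, then \eqref{eq:taylor} identifies the summand with
$\mc E (V)_\chi$ and shows that its $S$-weight is $\lambda$.\\
(c) Exactness follows from (b). By (R2), an irreducible object of $\mc C_\tau$ is a quotient
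of some $I_Q^G (\tau_\lambda)$, hence of $\Pi_Q \cong \Pi$. So $\Phi$ does not kill it.
Finally, $r_{\overline P}^G I_P^G (\tau_\lambda)$ has the composition factors
$w \tau_\lambda$ with $w \in W(G,M)$. By \eqref{eq:conj}, exactly $|W_\tau|$ of them are of
the form $\tau_\mu$. Now apply (a) and (b).
\end{proof}

\begin{thm}\label{thm:equiv}
\enuma{
\item The functors $\Phi$ and $\Psi$ are mutually inverse equivalences between $\mc C_\tau$
and the finite dimensional right $\mh H_\tau$-modules with real weights.
\item The functor $\mc E$ is an equivalence between $\mc C_\tau$ and the finite dimensional
right $\End_G (\Pi_B)$-modules with $B$-weights in $W(M,\sigma,X_\nr (M)) \, u X_\nr^+ (M)$.
}
\end{thm}
\begin{proof}
(a) By Lemma \ref{lem:Phi}, $\Phi$ takes $\mc C_\tau$ to modules of the indicated kind. Let
$Y$ be a finite dimensional $S$-module with real weights, and consider
\[
D_Y = Y \otimes_S \mh H_\tau = \bigoplus\nolimits_{w \in W_\tau} Y \otimes N_w .
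\]
By \eqref{eq:taylor} we have $Y \otimes_S \mc A = Y$. So $\Psi (D_Y) = Y \otimes_S \Pi$ has
a filtration with $\dim Y$ subquotients of the form $I_P^G (\tau_\lambda)$. It belongs to
$\mc C_\tau$, and Lemma \ref{lem:Phi}.c gives
\begin{equation}\label{eq:dim}
\dim \Phi \Psi (D_Y) = |W_\tau| \dim Y = \dim D_Y .
\end{equation}

We claim that the unit $D_Y \to \Phi \Psi (D_Y)$ is injective. It sends
$\sum_w y_w \otimes N_w$ to the map
\[
\Pi \to Y \otimes_S \Pi, \qquad f \mapsto \sum\nolimits_w y_w \otimes N_w f .
\]
Suppose that this map is zero. Apply it to the vector $f$ from Lemma \ref{lem:vector} and
evaluate at $1 \in G$. We obtain $y_{w_0} a \otimes e = 0$ in $Y \otimes E$, so
$y_{w_0} = 0$. But the kernel of the unit is a right $\mh H_\tau$-submodule, and right
multiplication by $N_v^{-1} N_{w_0}$ moves $y_v$ to the position $w_0$. Hence $y_v = 0$ for
every $v \in W_\tau$, as claimed. By \eqref{eq:dim} the unit is bijective for $D_Y$. In
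particular $D_Y$ has real weights.

Let $D$ be any finite dimensional right $\mh H_\tau$-module with real weights. It is a
quotient of $D_Y$ with $Y = D|_S$, so $\Psi (D) \in \mc C_\tau$. The kernel of $D_Y \to D$
again has real weights, so there is an exact sequence
\[
D_{Y'} \to D_Y \to D \to 0 .
\]
As $\Phi \Psi$ is right exact on these modules, the unit $D \to \Phi \Psi (D)$ is bijective.

For $V \in \mc C_\tau$, it follows that $\Phi$ turns the counit $\Psi \Phi (V) \to V$ into
an isomorphism. By Lemma \ref{lem:Phi}.c, the kernel and the cokernel of the counit are
zero.\\
(b) By (R1) and Lemma \ref{lem:Phi}.a, $\mc E$ matches the finite length objects of
$\Rep (G)^{\mf s}$ with the finite dimensional modules. It remains to compare the two
conditions for an irreducible $V$, say with cuspidal support $\pi \in \mc O$. Then
$\mc E (V) \neq 0$. By Lemma \ref{lem:Phi}.a and (R2), each of its weights $\chi$ satisfies
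$\sigma \otimes \chi \in W_{\mc O} \pi$. Since $W(M,\sigma,X_\nr (M)) \, u X_\nr^+ (M)$ is
the full preimage of $W_{\mc O} (\tau \otimes X_\nr^+ (M))$ in $X_\nr (M)$, the two
conditions agree.
\end{proof}

Let $Q \supset P$ be a parabolic subgroup with Levi factor $L \supset M$. We mark the
objects attached to $(L, P \cap L, \sigma)$ by a superscript $L$.

\begin{prop}\label{prop:levi}
The algebra $\mh H_\tau^L$ is naturally a subalgebra of $\mh H_\tau$. For a right
$\mh H_\tau^L$-module $D$ and for $V \in \mc C_\tau$ there are natural isomorphisms
\[
\Psi (D \otimes_{\mh H_\tau^L} \mh H_\tau) \cong I_Q^G (\Psi^L D) \qquad \text{and} \qquad
\Phi (V) \big|_{\mh H_\tau^L} \cong \Phi^L (r_{\overline Q}^G V) .
\]
In the second formula only the summand of $r_{\overline Q}^G V$ in $\mc C_\tau^L$
contributes. The analogous formulas hold for $\mc E$, its inverse, and the subalgebra
$\End_L (\Pi_B^L)$ of $\End_G (\Pi_B)$.
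\end{prop}
\begin{proof}
Since $Q \supset P$ and $W(L,M)$ preserves the roots in the unipotent radical of $Q$, we
have $\Delta_\tau^L \subset \Delta_\tau$ and $R_\tau^L \subset R_\tau$. Use the same
$\phi_w$ for $L$ as for $G$. Induction in stages gives $\Pi = I_Q^G (\Pi^L)$, and
$\mc T_w = I_Q^G (\mc T_w^L)$ for $w \in W_\tau^L$ by (R3). So the normalizations of
Proposition \ref{prop:T}.b hold for $L$, the algebra $\mh H_\tau^L$ is contained in
$\mh H_\tau$, and its action on $\Pi$ is induced from its action on $\Pi^L$.

The functor $I_Q^G$ is exact and commutes with direct sums, so
$D \otimes_{\mh H_\tau^L} \Pi \cong I_Q^G (D \otimes_{\mh H_\tau^L} \Pi^L)$. That is the
first formula. The second is the adjunction in (R1). By Lemma \ref{lem:Phi}, $\Phi^L$ kills
the summands with other cuspidal supports. The same two arguments apply to
$\Pi_B = I_Q^G (\Pi_B^L)$, as was observed in \cite{Roc}.
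\end{proof}

\section{Link with affine Hecke algebras}
\label{sec:affine}

This section concerns Hecke algebras only. Let
$\Sigma_{\mc O} = \{ \alpha \in \Sigma : C_\alpha \neq 1 \}$, the union of the $\Sigma_x$
over all unitary $x \in \mc O$. As after Lemma \ref{lem:rankone}, it gives a root system,
with simple roots $\Delta_{\mc O}$ determined by $P$, and
$W_{\mc O} = W(\Sigma_{\mc O}) \rtimes R_{\mc O}$.

The affine Hecke algebra $\mc H$ is generated by $\C [\mc O]$ and elements $T_{s_\alpha}$
for $\alpha \in \Delta_{\mc O}$, subject to the braid relations and
\[
(T_{s_\alpha} + 1)(T_{s_\alpha} - q_\alpha q_{\alpha *}) = 0, \qquad
a T_{s_\alpha} - T_{s_\alpha} s_\alpha (a) = (C_\alpha - 1)(a - s_\alpha (a))
\quad (a \in \C [\mc O]) .
\]
The group $R_{\mc O}$ acts on $\mc H$, through its action on $\mc O$ and by permuting the
$T_{s_\alpha}$. Let $\tilde \natural$ be a normalized 2-cocycle of $R_{\mc O}$, inflated to
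$W_{\mc O}$, and put $\tilde{\mc H} = \mc H \rtimes \C [R_{\mc O},\tilde \natural]$. Denote
the standard basis of $\C [W_{\mc O},\tilde \natural]$ by $\{ t_w \}$. The affine case of
\cite[Proposition 5.2]{Lus} gives an embedding
\begin{equation}\label{eq:affine}
\tilde{\mc H} \subset \C (\mc O) \rtimes \C [W_{\mc O},\tilde \natural], \qquad
T_{s_\alpha} + 1 = (t_{s_\alpha} + 1) C_\alpha .
\end{equation}
For unitary $x \in \mc O$, let $\tilde{\mh H}_x$ be defined like $\mh H_x$, but with the
restriction of $\tilde \natural$ to $W_x$. That restriction is inflated from $R_x$, because
$W(\Sigma_x) \subset W(\Sigma_{\mc O})$. The next result is Lusztig's reduction
\cite[\S 8--9]{Lus}, in the form that we need.

\begin{prop}\label{prop:lusztig}
The finite dimensional right $\tilde{\mc H}$-modules with $\C [\mc O]$-weights in
$W_{\mc O} (\tau \otimes X_\nr^+ (M))$ form a category equivalent to that of the finite
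dimensional right $\tilde{\mh H}_\tau$-modules with real weights.
\end{prop}
\begin{proof}
The two algebras are finite over their central subalgebras $\C [\mc O]^{W_{\mc O}}$ and
$S^{W_\tau}$. Both categories split according to the characters of these subalgebras, which
correspond via $\Omega = W_{\mc O} \tau_\lambda \leftrightarrow W_\tau \lambda$. It suffices
to show that the completions at corresponding characters are Morita equivalent.

Let $\hat A$ be the product of the completed local rings of $\mc O$ at the points of
$\Omega$, and let $\hat K$ be its total ring of fractions. By \eqref{eq:affine}, the
completion $\hat{\mc H}$ of $\tilde{\mc H}$ is the subalgebra of
$\hat K \rtimes \C [W_{\mc O},\tilde \natural]$ generated by $\hat A$, the $T_{s_\alpha}$
and the $t_r$ with $r \in R_{\mc O}$. For $x \in W_{\mc O} \tau$, let $1_x \in \hat A$ be
the idempotent of $\Omega \cap (x \otimes X_\nr^+ (M))$. By \eqref{eq:taylor} and
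\eqref{eq:N}, the corresponding completion $\hat{\mh H}_x$ of $\tilde{\mh H}_x$ is the
algebra generated by $1_x \hat A$, the $t_r 1_x$ with $r \in R_x$, and the elements
$N_{\alpha,x}$ with $\alpha \in \Delta_x$, where
\[
N_{\alpha,x} + 1_x = (t_{s_\alpha} + 1) 1_x \, (h_\alpha + k_\alpha)/h_\alpha .
\]
Here $k_\alpha$ is the parameter attached to $x$.

Call a pair $(w,x)$ positive if $w \Sigma_x^+ = \Sigma_{wx}^+$. For such a pair, conjugation
by $t_w$ sends $N_{\alpha,x}$ to $N_{w \alpha,wx}$, and $\hat{\mh H}_x$ onto
$\hat{\mh H}_{wx}$. Hence
\[
\mc D = \sum\nolimits_{(w,x) \text{ positive}} t_w \hat{\mh H}_x
\]
is an algebra, and $1_\tau \mc D 1_\tau = \hat{\mh H}_\tau$. Every $x$ equals $w \tau$ for a
positive pair $(w,\tau)$, so $\mc D 1_\tau \mc D$ contains all the $1_x$. Thus $\mc D$ is
Morita equivalent to $\hat{\mh H}_\tau$. We show that $\mc D = \hat{\mc H}$.

For $\alpha \in \Delta_{\mc O}$, formulas \eqref{eq:local} and \eqref{eq:affine} leave two
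possibilities.
\begin{enumerate}[(1)]
\item If $\alpha \notin \Sigma_x$, then $(s_\alpha,x)$ is positive and
$(T_{s_\alpha} + 1) 1_x \in (t_{s_\alpha} + 1) (1_x \hat A)^\times$.
\item If $\alpha \in \Sigma_x$, then $\alpha \in \Delta_x$ and
$(T_{s_\alpha} + 1) 1_x \in (N_{\alpha,x} + 1_x) (1_x \hat A)^\times$.
\end{enumerate}
As $(r,x)$ is positive for $r \in R_{\mc O}$, it follows that $\hat{\mc H} \subset \mc D$.

Conversely, let $(w,x)$ be positive. Write $w = r s_{\alpha_n} \cdots s_{\alpha_1}$ with
$r \in R_{\mc O}$, $\alpha_i \in \Delta_{\mc O}$ and $n$ minimal. The positive roots that
$w$ makes negative are the $s_{\alpha_1} \cdots s_{\alpha_{i-1}} \alpha_i$, and none of them
lies in $\Sigma_x$. So each of the $n$ steps is of type (1), and $t_w 1_x \in \hat{\mc H}$.
Finally, let $\alpha \in \Delta_x$. Choose a chamber of $\Sigma_{\mc O}$ that lies in the
dominant chamber of $\Sigma_x$ and has $\ker \alpha$ as a wall, and let
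$w \in W(\Sigma_{\mc O})$ move it to the dominant chamber of $\Sigma_{\mc O}$. Then $(w,x)$
is positive and $w \alpha \in \Delta_{\mc O}$. By (2), $N_{w \alpha,wx} \in \hat{\mc H}$,
and conjugating back gives $N_{\alpha,x} \in \hat{\mc H}$. Hence
$\mc D \subset \hat{\mc H}$.
\end{proof}

\begin{cor}\label{cor:affine}
Theorem \ref{thm:A}.c holds.
\end{cor}
\begin{proof}
The cocycles $\natural$ and $\tilde \natural$ are cohomologous on $W_\tau$, hence on its
subgroup $R_\tau$. Both are inflated from $R_\tau$, so rescaling the $N_r$ gives
$\tilde{\mh H}_\tau \cong \mh H_\tau$. Finite dimensional modules of $\End_G (\Pi_B)$ and of
$\tilde{\mc H}$ split according to the characters of $\C [\mc O]^{W_{\mc O}}$, which is
central in both (for the former this is the Bernstein centre \cite[VI.10]{Ren}). So each of
the two categories is a direct sum, indexed by the $W_{\mc O}$-orbits of unitary
$\tau \in \mc O$. Theorem \ref{thm:equiv} and Proposition \ref{prop:lusztig} match the
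summands. The statement about $\Rep (G)^{\mf s}$ was noted in the proof of Theorem
\ref{thm:equiv}.b.
\end{proof}

\section{Two further consequences}
\label{sec:further}

\subsection{Temperedness} \

Let $\mf a^G \subset \mf a$ be the span of all the $h_\alpha$, and let $\mf a_G^*$ be its
annihilator in $\mf a^*$. For an irreducible $M$-representation $\pi$, let
$\mathrm{Re}\, \pi \in \mf a^*$ be the logarithm of the absolute value of its central
character. We recall Casselman's criteria \cite[Propositions III.1.1 and III.2.2]{Wal} for
$V \in \Rep (G)^{\mf s}$ of finite length. By the transitivity of Jacquet restriction they
only need to be checked on the pairs $(Q,\pi)$, where $Q \in \mc P (M)$ and $\pi$ is an
irreducible subquotient of $r_{\overline Q}^G (V)$.
\begin{itemize}
\item $V$ is tempered if and only if, for all such pairs, $\mathrm{Re}\, \pi \leq 0$ on the
closed chamber of $Q$.
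\item $V$ is essentially square-integrable if and only if, for all such pairs,
$\mathrm{Re}\, \pi < 0$ on the nonzero points of that closed chamber in $\mf a^G$.
\end{itemize}
The conditions on weights below are the definitions of tempered and essentially discrete
series modules.

\begin{prop}\label{prop:temp}
Let $V \in \Rep (G)^{\mf s}$ be nonzero and of finite length.
\enuma{
\item Suppose that $V \in \mc C_\tau$. Then $V$ is tempered if and only if the weights of
$\Phi (V)$ lie in $\sum_{\alpha \in \Delta_\tau} \R_{\leq 0} \alpha$. It is essentially
square-integrable if and only if $|\Delta_\tau| = \dim \mf a^G$ and these weights lie in
$\mf a_G^* + \sum_{\alpha \in \Delta_\tau} \R_{<0} \alpha$.
\item For general $V$ the same holds with $\Delta_{\mc O}$ in place of $\Delta_\tau$, and
with the $\log |\chi|$, for the weights $\chi$ of $\mc E (V)$, in place of the weights of
$\Phi (V)$.
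}
\end{prop}
\begin{proof}
(a) Conjugating $(Q,\pi)$ by $W(G,M)$, we may assume that $\pi = \tau_\lambda$. Conjugating
further by $W(\Sigma_\tau)$, we may assume that $\Sigma (Q) \supset \Sigma_\tau^+$. Then
$\Pi_Q = \Pi$. By Lemma \ref{lem:Phi} for $Q$, the representation $\tau_\lambda$ occurs in
$r_{\overline Q}^G (V)$ exactly when $\lambda$ is a weight of $\Phi (V)$. The closed
chambers of these $Q$ fill up the closed dominant chamber of $\Sigma_\tau$. So the criteria
become sign conditions on that chamber, for the weights of $\Phi (V)$, and these are the
stated conditions. If $|\Delta_\tau| < \dim \mf a^G$, the chamber contains a line in
$\mf a^G$ and the strict condition cannot hold.\\
(b) Now we may assume that $\pi \in \mc O$ and that $\Sigma (Q)$ contains the positive roots
of $\Sigma_{\mc O}$. Then it contains $\Sigma_x^+$ for every unitary $x \in \mc O$. As in
(a), $\pi$ occurs in $r_{\overline Q}^G (V)$ if and only if it occurs in
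$r_{\overline P}^G (V)$. We conclude in the same way, using Lemma \ref{lem:Phi}.a.
\end{proof}

\subsection{Endomorphisms with rational coefficients} \

Abbreviate $\widehat W = W(M,\sigma,X_\nr (M))$. Since $\Pi_B$ is finitely generated,
\begin{equation}\label{eq:rational}
K(B) \otimes_B \End_G (\Pi_B) = \Hom_G (\Pi_B, K(B) \otimes_B \Pi_B) .
\end{equation}

\begin{prop}\label{prop:rational}
For some 2-cocycle $\natural'$ of $\widehat W$, the algebra
$K(B) \rtimes \C [\widehat W,\natural']$ acts on $K(B) \otimes_B \Pi_B$ by
$G$-endomorphisms, and restriction to $\Pi_B$ identifies it with \eqref{eq:rational}.
\end{prop}
\begin{proof}
For $\gamma : \chi \mapsto w(\chi) \eta$ in $\widehat W$, choose $\phi_\gamma \in GL(E)$
with $\phi_\gamma \sigma (m) \phi_\gamma^{-1} =
(\sigma \otimes \eta)(\tilde w m \tilde w^{-1})$. Define $\ell_\gamma$ on the
$I_Q^G (E \otimes K(B))$ by \eqref{eq:ell}, with $\phi_\gamma \otimes \gamma$ in place of
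$\phi_w \otimes w$. The rules \eqref{eq:rules} hold for the same reasons as before. With
\eqref{eq:trans}, they show that the operators $\mc J_{P|wP} \ell_\gamma$ define an action
of a twisted crossed product. Their restrictions to $\Pi_B$ are nonzero and semilinear for
distinct automorphisms of $B$, so they are linearly independent over $K(B)$.

By (R1) and (R2), the space \eqref{eq:rational} has a filtration with subquotients
$\Hom_{M^1} (\sigma, w \sigma) \otimes K(B)$, for $w \in W(G,M)$. By the proof of Lemma
\ref{lem:Phi}.a, the dimension of $\Hom_{M^1} (\sigma, w \sigma) = \Hom_M (E_B, w \sigma)$
is the number of $\eta$ with $w \sigma \cong \sigma \otimes \eta$. So \eqref{eq:rational}
has dimension $|\widehat W|$, and our operators form a basis.
\end{proof}

\end{document}
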